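# Lyapunov exponents minus entropy: a data-rate theorem for nonlinear stochastic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear stochastic system is controlled over a noisy channel of capacity $C$. We prove that if the closed loop is asymptotically mean stationary (AMS), then $C$ is at least the sum of the positive Lyapunov exponents minus the entropy rate of the state given the inputs. No hyperbolicity, compactness, invertibility or ergodicity is assumed. For fully actuated systems with measured noise and shared randomness, this quantity is the exact capacity threshold for tracking a prescribed ergodic law. We also prove the determinant bound conjectured by Kawan and Yüksel, in every dimension and over channels with memory.

## 1. Previous results and what is new

Logarithms are natural. The best earlier results known to me are the following.

* **Yüksel [1, Theorem 3.2]** considered $x_{t+1}=F(x_t)+Bu_t+w_t$ with $F$ invertible and $\log|\det DF|$ bounded. He showed that AMS forces $C\ge\inf\log|\det DF|$. For $x_{t+1}=F(x_t,w_t)+Bu_t$, his Theorem 4.2 gives
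$$C\ge\iint\log|\det D_xF(x,w)|\,Q(dx)\,\nu(dw),\tag{1}$$
where $Q$ is the limiting state law and $\nu$ is the noise law. That theorem assumes a stationary policy, positive Harris recurrence and sublinear growth of differential entropy.
* **Kawan and Yüksel [2, Section V]** proved $C\ge Q(A)\inf_A\log|\det DF|$ for volume-expanding AMS systems over noiseless channels. They conjectured that the integral bound follows from AMS alone.
* **Garcia, Kawan and Yüksel [3]** proved (1) when the stationary mean is ergodic. They treat noiseless channels in all dimensions, and noisy memoryless channels for scalar systems with $|\partial_xF|\ge1$. In [4] they use a principal minor, for systems whose coordinates split into stable and unstable groups. Such a bound needs structure, since a conjugate of $\operatorname{diag}(2,1/2)$ can have arbitrarily large diagonal entries.
* **Kawan [5]** bounded the invariance entropy of uniformly hyperbolic sets of deterministic systems below by an infimum of "unstable exponents minus entropy". He proved tightness in the two extreme cases where the entropy term or the whole bound vanishes. He also suggested seeking a nonuniform, stochastic version. The case of an equilibrium goes back to [6].

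This paper proves three results.

1. Theorem 1 gives that nonuniform, stochastic bound, over noisy channels. It separates stable from unstable directions without a choice of coordinates, a problem raised in [1, Section 6].
2. Theorem 2 is a matching coding theorem for exponential tracking. It covers all values of the entropy term.
3. Theorem 3 proves (1) under AMS alone. It contains Theorems 3.2 and 4.2 of [1] and both main theorems of [3], and it settles the conjecture in [2].

## 2. Model and results

### The closed loop

The plant is
$$x_{t+1}=f(x_t,v_t),\qquad x_t\in\mathbb R^N,\quad v_t\in\mathbb R^{N'}.\tag{2}$$
The map $f$ is Borel and is $C^1$ in $x$. For each $v$, we assume $\det D_xf(\cdot,v)\ne0$ Lebesgue almost everywhere. The input $v_t$ comprises control and noise, so in general one may take $v_t=(u_t,w_t)$. For the additive model
$$x_{t+1}=F(x_t)+Bu_t+w_t\tag{3}$$
we take $v_t=Bu_t+w_t$ and $f(x,v)=F(x)+v$.

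Let $W$ be a standard Borel random element containing the whole noise path and any randomization. The channel input $q_t$ and output $q'_t$ lie in finite alphabets. We allow $q_t$ to be any Borel function of $(x_0,W,q'_{<t})$, and $v_t$ to be any Borel function of $(W,q'_{\le t})$.

This includes the *causal policies* of [1], in which $q_t$ depends on $(x_{\le t},q'_{<t})$ and $u_t$ depends on $q'_{\le t}$. It also includes controllers that know the noise.

The channel is of Class A in the sense of [1]. That is, the law of $q'_t$ given $(x_0,W,q'_{<t})$ is a fixed kernel evaluated at $(q_{\le t},q'_{<t})$, and
$$C=\lim_n\frac1n\max\sum_{t<n}I(q_{\le t};q'_t\mid q'_{<t}),$$
where the maximum is over causal input laws. For a discrete memoryless channel (DMC), this is the Shannon capacity.

The lower bounds assume:

**(D)** The conditional law of $x_0$ given $W$ is almost surely absolutely continuous.

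### Stationary laws

An *orbit* is a sequence $\zeta_t=(\bar x_t,\bar v_t)$ satisfying (2). Let $\theta$ denote the shift. A random sequence is AMS with stationary mean $\mu$ if
$$\frac1n\sum_{t<n}\mathbb P(\theta^t\zeta\in A)\to\mu(A)\quad\text{for every Borel set }A.$$
Its law then agrees with $\mu$ on invariant events [7].

The empirical measures $\frac1n\sum_{t<n}\delta_{\theta^t\zeta}$ converge weakly, almost surely, to the ergodic component $m_\zeta$. The law of $m_\zeta$ is the same under $\mathbb P$ and under $\mu$. We extend stationary laws to two-sided sequences.

We use the following regularity condition on $\mu$.

**(H)** There are $\alpha\in(0,1]$ and a Borel function $K\ge1$ on $\mathbb R^{N+N'}$ such that, whenever $|z'-z|\le1$,
$$\|D_xf(z')\|\le K(z),\qquad\|D_xf(z')-D_xf(z)\|\le K(z)|z'-z|^\alpha .$$
Moreover, $\log K(\zeta_0)$ and $\log|\det D_xf(\zeta_0)|$ are $\mu$-integrable.

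For (3), condition (H) holds for every $\mu$ if $DF$ is bounded and Hölder and $\inf|\det DF|>0$.

For ergodic $m$, let $\Lambda(m)$ be the sum, with multiplicity, of the positive Lyapunov exponents of the matrices $D_xf(\zeta_t)$. Let $h(m)$ be the Kolmogorov–Sinai entropy of the shift relative to the $\sigma$-field generated by $\bar v=(\bar v_t)_{t\in\mathbb Z}$. Put
$$\Gamma(m)=\max\{\Lambda(m)-h(m),0\}.$$

The closed loop *tracks* $\zeta$ if $|(x_t,v_t)-\zeta_t|\to0$ exponentially fast. The rate may be random.

### The theorems

**Theorem 1.** Assume (D). Let $\zeta$ be any random orbit on the same probability space as the closed loop. Suppose that $\zeta$ is AMS and that its stationary mean $\mu$ satisfies (H). Let $\mathcal E$ be the event that the closed loop tracks $\zeta$. Then
$$\mathbb E[\mathbf 1_{\mathcal E}\,\Gamma(m_\zeta)]\le C.$$
For a DMC, $\Gamma(m_\zeta)\le C$ almost surely on $\mathcal E$.

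In particular, if $(x_t,v_t)$ is itself AMS with such a mean $\mu$, then
$$\boxed{\,C\ge\int\big(\Lambda(m_\zeta)-h(m_\zeta)\big)^+\,d\mu(\zeta).\,}$$
For (3) it suffices that the state process be AMS, because $v_t=x_{t+1}-F(x_t)$.

**Theorem 2.** Consider (3) with $B=I$. Suppose that $w_t$ is absent or is known to the controller at time $t$. Allow randomized policies with shared randomness independent of $x_0$. Let $m$ be an ergodic law on orbits that satisfies (H) and $\int\log^+|\zeta_0|\,dm<\infty$. Let the channel be a DMC with $C>\Gamma(m)$.

(a) For every $\delta>0$ there are a policy and $r_*>0$ with the following property. If $|x_0|\le r_*$, then with probability at least $1-\delta$ the closed loop tracks an orbit $\zeta$ of law $m$, defined on an extension of the probability space.

(b) If $\sup_x(|F(x)|-|x|)<\infty$, such tracking can be achieved with probability one from every initial law.

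If instead $C<\Gamma(m)$ and (D) holds, Theorem 1 says that tracking has probability zero. So **$\Gamma(m)$ is the exact threshold** in this setting.

**Theorem 3.** Assume (D), and suppose that every $f(\cdot,v)$ is injective. Condition (H) is not required.

(a) Suppose that $\lim_{R\to\infty}\liminf_n\mathbb P(|x_n|>R)=0$, as is the case when the state is AMS. Put
$$\ell=\liminf_n\frac1n\sum_{t<n}\log|\det D_xf(x_t,v_t)|.$$
Then $\mathbb E\ell^+\le C$. For a DMC, $\ell\le C$ almost surely.

(b) Let $x_{t+1}=F(x_t,w_t)+Bu_t$, with $\inf|\det D_xF|>0$ and with i.i.d. noise of law $\nu$ independent of $x_0$. If a causal policy makes the state AMS with limiting marginal $Q$, then (1) holds.

**Scope.** The lower bounds apply whether or not the controller knows the noise. I do not claim that capacity above $\Gamma$ suffices when the noise is unmeasured or the system is underactuated.

**Sources of the methods.** The directed-information step comes from [1], and the almost sure comparison of densities is Barron's device [8]. The volume upper bound and the use of return times adapt Mañé's proof of Pesin's formula [9]. The volume lower bound is in the spirit of Young [10]. Lemma 7 is a relative form of the neutralized entropy idea of Thieullen and of Ben Ovadia and Rodriguez Hertz [11]; see also [12]. Rejection sampling with shared randomness comes from [13].

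## 3. Information about the initial state

We repeatedly use a consequence of Markov's inequality and the Borel–Cantelli lemma:
$$Z_n\ge0,\quad\mathbb EZ_n\le1\qquad\Longrightarrow\qquad\text{almost surely, }Z_n\le n^2\text{ for all large }n.\tag{4}$$
Define the information density
$$i_n=\log\frac{\mathbb P(q'_{<n}\mid x_0,W)}{\mathbb P(q'_{<n}\mid W)}.$$

**Lemma 4.**

(a) For every deterministic sequence $n_k\to\infty$, we have $\mathbb E\liminf_k i_{n_k}^+/n_k\le C$.

(b) For a DMC, $\limsup_n i_n/n\le C$ almost surely.

(c) Assume (D) and fix $s$. Let $\Phi_n(y)\ge0$ be Borel functions of $(y,W,q'_{<n})$ with $\int\Phi_n(y)\,dy\le1$. Then almost surely $\log\Phi_n(x_s)\le i_n+O(\log n)$.

*Proof.* (a) The chain rule and the channel assumption give
$$\mathbb Ei_n\le I(x_0,W;q'_{<n})=\sum_{t<n}I(q_{\le t};q'_t\mid q'_{<t})\le nC+o(n).$$
Also $\mathbb Ei_n^-\le\mathbb Ee^{-i_n}\le1$. Apply Fatou's lemma to $i_n^+/n$.

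(b) Let $P(\cdot\mid q)$ be the channel and $P^*$ its capacity-achieving output law. Then $D(P(\cdot\mid q)\|P^*)\le C$ for every $q$ [14, Chapter 4]. Write
$$i_n=\sum_{t<n}\log\frac{P(q'_t\mid q_t)}{P^*(q'_t)}+\log\frac{\prod_{t<n}P^*(q'_t)}{\mathbb P(q'_{<n}\mid W)}.$$
The summands are bounded and have conditional means at most $C$. By the martingale strong law, their sum is at most $nC+o(n)$. By (4), the last term is eventually at most $2\log n$.

(c) Preimages of null sets under $f(\cdot,v)$ are null, and $q'_{<s}$ takes finitely many values. Hence $x_s$ has a conditional density $p_s$ given $(W,q'_{<s})$. Put
$$Z_n=e^{-(i_n-i_s)}\,\Phi_n(x_s)/p_s(x_s).$$
The variables $(x_0,W,q'_{<s})$ determine $x_s$. Summing over the possible output strings $a$ on $[s,n)$ gives
$$\mathbb E[Z_n\mid x_0,W,q'_{<s}]\le\sum_a\mathbb P(a\mid W,q'_{<s})\,\frac{\Phi_n(x_s;W,q'_{<s},a)}{p_s(x_s)}.$$
Integrating $x_s$ against $p_s$ yields $\mathbb EZ_n\le1$. Now use (4). ∎

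**Proof of Theorem 3.** (a) Let $\phi_n=f(\cdot,v_{n-1})\circ\cdots\circ f(\cdot,v_0)$, and let $g$ be the standard Gaussian density. Since $\phi_n$ is injective, the function
$$\Phi_n(y)=g(\phi_n(y))\,|\det D\phi_n(y)|$$
has integral at most one. Lemma 4(c) with $s=0$ gives
$$\sum_{t<n}\log|\det D_xf(x_t,v_t)|\le i_n+\tfrac12|x_n|^2+O(\log n).$$
By hypothesis we can choose $n_k\uparrow\infty$ with $\mathbb P(|x_{n_k}|>n_k^{1/4})\le2^{-k}$. Then $\ell\le\liminf_k i_{n_k}/n_k$ almost surely. Apply Lemma 4(a) and (b).

(b) Let $\psi=\min\{\log|\det D_xF|,M\}$, a bounded function, and put $\bar\psi(x)=\int\psi(x,w)\,\nu(dw)$. Under a causal policy, $w_t$ is independent of $(x_{\le t},w_{<t})$. Thus $\psi(x_t,w_t)-\bar\psi(x_t)$ are bounded martingale differences, and their averages tend to zero.

By AMS, the averages of $\bar\psi(x_t)$ converge almost surely to a limit with expectation $\int\bar\psi\,dQ$. This limit is at most $\ell$, so $\int\bar\psi\,dQ\le C$. Let $M\to\infty$. ∎

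## 4. Tubes around a typical orbit

Fix $\mu$ satisfying (H), and write $K_t=K(\zeta_t)$ and $\Lambda=\Lambda(m_\zeta)$. Call a rational $\varepsilon\in(0,\frac12)$ *admissible* for $\zeta$ if every positive Lyapunov exponent of $\zeta$ is at least $4\varepsilon$.

By (H), both $\log^+\|D_xf(\zeta_0)^{\pm1}\|$ are integrable. The Oseledets–Pesin reduction theorem [15, Theorem S.2.10] therefore provides measurable invertible matrices $\Psi_t=\Psi_\varepsilon(\theta^t\zeta)$ with the following properties almost everywhere.

* We have $\log\|\Psi_t^{\pm1}\|=o(t)$.
* The matrix $\Psi_{t+1}D_xf(\zeta_t)\Psi_t^{-1}$ is block diagonal, with one block for each exponent $\lambda$. The singular values of that block lie in $[e^{\lambda-\varepsilon},e^{\lambda+\varepsilon}]$.

Group the blocks with $\lambda>0$ into $U_t$ and the others into $S_t$. For admissible $\varepsilon$,
$$\|U_t^{-1}\|\le e^{-3\varepsilon},\qquad\|S_t\|\le e^\varepsilon,\qquad\big|\log|\det U_t|-\Lambda\big|\le N\varepsilon .$$
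Split vectors accordingly as $d=(d^U,d^S)$, and let $\|d\|_*=\max(|d^U|,|d^S|)$. A zero-dimensional factor is given volume one. Define
$$r_t=\frac13\min\Big\{1,\Big(\frac{\varepsilon}{2K_t\|\Psi_{t+1}\|\|\Psi_t^{-1}\|}\Big)^{1/\alpha}\Big\}.$$
Almost everywhere, $\log K_t$ and $\log r_t$ are $o(t)$.

Given a starting time $s$, inputs $v$ and a point $y$, write $y_s=y$ and $y_{t+1}=f(y_t,v_t)$. Define the tube
$$T_{s,s+n}(v)=\{y:\ |y_t-\bar x_t|\le2r_t\text{ for }s\le t\le s+n\}.$$

**Lemma 5.** Let $\varepsilon$ be admissible, and suppose $|v_t-\bar v_t|\le r_t$ for $s\le t<s+n$. Put $T=T_{s,s+n}(v)$ and $\kappa=\max_{s\le t\le s+n}\|\Psi_t^{\pm1}\|$. The following hold with a constant $c_N$ depending only on $N$.

(a) $\operatorname{Leb}T\le c_N\kappa^{2N}e^{-n(\Lambda-3N\varepsilon)}$.

(b) For $y,y'\in T$ and $s\le t\le s+n$,
$$|y_t-y'_t|\le2\kappa^2e^{2\varepsilon n}\max\{|y_s-y'_s|,\,|y_{s+n}-y'_{s+n}|\}.$$

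(c) If $v=\bar v$ and $0<\rho\le\min_{s\le t\le s+n}r_t$, then
$$\operatorname{Leb}\{y:\ |y_t-\bar x_t|\le\rho\text{ for }s\le t\le s+n\}\ge c_N^{-1}\kappa^{-2N}\rho^Ne^{-n(\Lambda+4N\varepsilon)}.$$

*Proof.* Use the coordinates $\Psi_t(y_t-\bar x_t)$. On the convex set $|y_t-\bar x_t|\le2r_t$, the derivative of the one-step map differs from $\operatorname{diag}(U_t,S_t)$ by at most $\varepsilon$ in the operator norm of $\|\cdot\|_*$. Hence tangent vectors along orbits from $T$, and differences of two such orbits, satisfy
$$\|d_{t+1}-\operatorname{diag}(U_t,S_t)d_t\|_*\le\varepsilon\|d_t\|_*.$$
We also have
$$e^\varepsilon+\varepsilon\le e^{2\varepsilon}\le e^{3\varepsilon}-\varepsilon.\tag{5}$$
Thus $|d^S_{t+1}|\le e^{2\varepsilon}\|d_t\|_*$ always. If $d_t$ lies in the cone $\{|d^S|\le|d^U|\}$, then $|d^U_{t+1}|\ge e^{2\varepsilon}\|d_t\|_*$. So the cone is forward invariant, and its vectors grow.

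(b) If $d_t$ is in the cone, then $\|d_t\|_*\le\|d_{s+n}\|_*$. Otherwise none of $d_s,\dots,d_t$ is in the cone, and $\|d_t\|_*\le e^{2\varepsilon n}\|d_s\|_*$. Returning to the original coordinates gives (b).

(a) Fix the $S$-coordinate $\sigma$ at time $s$. Let $H_\sigma$ map the $U$-coordinate at time $s$ to the $U$-coordinate at time $s+n$. By the cone property, $H_\sigma$ is injective on the corresponding slice of $T$.

The tangent space of the slice stays in the cone. Each step therefore acts on its $U$-coordinates by a matrix $U_t+\Delta_t$ with $\|\Delta_t\|\le\varepsilon$. Since $\|U_t^{-1}\|\le1$, the ratio $|\det(U_t+\Delta_t)|/|\det U_t|$ lies in $[(1-\varepsilon)^N,(1+\varepsilon)^N]$. Hence, on the slice,
$$e^{n(\Lambda-3N\varepsilon)}\le|\det DH_\sigma|\le e^{n(\Lambda+2N\varepsilon)}.\tag{6}$$
Both $\sigma$ and the image of the slice lie in balls of radius $\kappa$. Change variables on each slice and integrate over $\sigma$. Returning to the original coordinates costs a factor of at most $\kappa^N$, which proves (a).

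(c) The one-step map is now $d\mapsto\operatorname{diag}(U_t,S_t)d+\chi_t(d)$, with $\|\chi_t(d)\|_*\le\varepsilon\|d\|_*$. Put
$$\rho_t=\frac{\rho}{2\kappa}e^{-2\varepsilon(s+n-t)},$$
and fix $\sigma,\tau$ with $|\sigma|,|\tau|\le\rho_s$. On the compact convex set of sequences with $\|d_t\|_*\le\rho_t$, define a map $d\mapsto\tilde d$ by $\tilde d^S_s=\sigma$, $\tilde d^U_{s+n}=\tau$ and
$$\tilde d^S_{t+1}=S_td^S_t+\chi^S_t(d_t),\qquad\tilde d^U_t=U_t^{-1}\big(d^U_{t+1}-\chi^U_t(d_t)\big).$$
By (5), this continuous map preserves the set. Brouwer's theorem gives a fixed point, which is an orbit staying within $\rho$ of $\bar x$.

So for each $|\sigma|\le\rho_s$, the image under $H_\sigma$ of the slice of the set in (c) contains the ball of radius $\rho_s$. The upper bound in (6), integrated over $\sigma$, proves (c). ∎

## 5. Proof of Theorem 1

The idea is that about $nh$ nats, together with the inputs, confine the state to a tube of volume about $e^{-n\Lambda}$. Lemma 4 then forces $i_n$ to be at least about $n(\Lambda-h)$.

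### Partitions and entropy

Fix an origin $o\in[0,1]^{N+N'}$ for dyadic grids in the state and input spaces. A cube of *level* $j$ is half-open and has side $2^{-j}$. In either space, let $\mathcal P_j$ be the finite partition consisting of the level-$j$ cubes inside the cube of side $2j$ centred at the grid origin, together with the complement of that cube.

Let $h_{j,l}(m)$ be the entropy rate of the process $(\mathcal P_j(\bar x_t),\mathcal P_l(\bar v_t))$ minus that of $\mathcal P_l(\bar v_t)$. The partitions increase and generate the Borel sets. Hence $h_j=\inf_lh_{j,l}$ is the entropy rate of $\mathcal P_j(\bar x_t)$ given $\bar v$, and
$$h(m)=\sup_jh_j(m)$$
for every choice of $o$.

We use two standard forms of the Shannon–McMillan–Breiman theorem.

* **(S1)** For a stationary finite-valued process, $-\frac1n\log$ of the probability of the observed $n$-block converges almost surely to the entropy rate of the ergodic component [16, Chapter 3].
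* **(S2)** For ergodic $m$, $-\frac1n\log$ of the conditional probability given $\bar v$ of the observed block $(\mathcal P_j(\bar x_t))_{0\le t<n}$ converges almost surely to $h_j(m)$ [17, Appendix B].

### Descriptions

A *parameter* is a tuple $\pi=(j,l,b,\beta)$, where $j,l,b$ are positive integers and $\beta\in(0,1)$ is rational. A *description* $D$ of the time window $[s,n)$ consists of:

* a set $I\subset[s,n)$ containing $s$;
* for each $t\in I$, a state cube $X_t$ of level $j+b\gamma_t$, where $\gamma_t$ is the number of consecutive times of $[s,n)\setminus I$ immediately following $t$.

Let $\gamma=\sum_{t\in I}\gamma_t=n-s-|I|$, and let $\hat X_t$ be the level-$j$ cube containing $X_t$. Given inputs $v$, define the *cell* and the *weight* of $D$ by
$$Z(D,v)=\{y:\ y_t\in X_t\text{ for all }t\in I\},$$
$$\omega(D,v)=\beta^\gamma(1-\beta)^{|I|}\,2^{-Nb\gamma}\;\mu\big(x'_t\in\hat X_t\ \forall t\in I\ \big|\ \mathcal P_l(v'_t)=\mathcal P_l(v_t)\ \forall t\in[s,n)\big).$$
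Here $(x',v')$ denotes a sample from $\mu$. The weight is zero if the conditioning event is null.

For fixed $I$, each tuple $(\hat X_t)$ has exactly $2^{Nb\gamma}$ refinements $(X_t)$. Therefore
$$\sum_D\omega(D,v)\le1.\tag{7}$$

Say that an orbit $(x,v)$ *follows* $\zeta$ if it tracks $\zeta$ and, for every $j$, the points $(x_t,v_t)$ and $\zeta_t$ lie in the same level-$j$ cube for all large $t$.

**Lemma 6.** For $\mu$-almost every $\zeta$ with $h=h(m_\zeta)<\infty$, and every admissible $\varepsilon$, there is a parameter $\pi$ with the following property. If $(x,v)$ follows $\zeta$, then there is $s$ such that $|v_t-\bar v_t|\le r_t$ for $t\ge s$ and, for all large $n$, some description $D$ of $[s,n)$ satisfies
$$x_s\in Z(D,v)\subset T_{s,n-1}(v),\qquad\omega(D,v)\ge e^{-n(h+\varepsilon)}.$$
If $(x,v)=\zeta$, one can take $s=0$.

*Proof.* Let $b$ be the least integer with $b\log2>\lim_n\frac1n\sum_{t<n}\log K_t$. It is a shift-invariant function of $\zeta$. Since $\log r_p=o(p)$,
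$$\delta(\zeta):=\inf_{p\ge0}\frac{r_p\,2^{bp}}{K_0\cdots K_{p-1}}>0\quad\text{almost everywhere}.$$
Let $\mathcal G_j$ be the set of $\zeta$ for which $\bar x_0$ lies in a bounded atom of $\mathcal P_j$ and $\sqrt N\,2^{-j}\le\delta(\zeta)$. These sets increase to a set of full measure. By Birkhoff's theorem and conditional monotone convergence, the frequency $\varphi_j(\zeta)$ of visits to $\mathcal G_j$ increases to one almost everywhere.

Choose the remaining parameters in this order:

1. Choose $\beta$ with $-\log(1-\beta)<\varepsilon/3$.
2. Choose $j$ with $\zeta\in\mathcal G_j$, $\varphi_j>0$ and $(1-\varphi_j)(Nb\log2-\log\beta)<\varepsilon/3$.
3. Choose $l$ with $h_{j,l}(m_\zeta)<h+\varepsilon/3$.

Call $t$ *good* if $\theta^t\zeta\in\mathcal G_j$. Choose a good $s$ so large that, for all $t\ge s$, the points $(x_t,v_t)$ and $\zeta_t$ are within $r_t$ of each other and lie in the same cube of level $\max(j,l)$. If $(x,v)=\zeta$, then $s=0$ works. Let $I$ be the set of good times in $[s,n)$, and let $X_t$ be the cube of the required level that contains $x_t$. Clearly $x_s\in Z(D,v)$.

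*The cell lies in the tube.* Let $y\in Z(D,v)$ and $t\in I$. Then $|y_t-x_t|\le\delta(\theta^t\zeta)2^{-b\gamma_t}$. By induction on $p$, for $0\le p\le\gamma_t$,
$$|y_{t+p}-x_{t+p}|\le K_t\cdots K_{t+p-1}\,\delta(\theta^t\zeta)\,2^{-b\gamma_t}\le r_{t+p}.$$
Indeed, the bound at step $p$ places both state–input pairs within $3r_{t+p}\le1$ of $\zeta_{t+p}$, where (H) supplies the Lipschitz constant $K_{t+p}$. The times $t+p$ cover $[s,n)$, so $y\in T_{s,n-1}(v)$.

*The weight is large.* We have $\gamma/n\to1-\varphi_j$. So the product of the first three factors of $\omega$ is eventually at least $e^{-2\varepsilon n/3}$.

For $t\in I$, the cube $\hat X_t$ is the atom $\mathcal P_j(\bar x_t)$. Hence the last factor is at least the conditional probability of the whole $\mathcal P_j$-block of $\bar x$ on $[s,n)$, given the $\mathcal P_l$-block of $\bar v$. Apply (S1) to the numerator and the denominator of that probability. It equals $e^{-nh_{j,l}+o(n)}$, which is eventually at least $e^{-n(h+\varepsilon/3)}$. ∎

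### Completing the proof

We first choose the origin. If $o$ is uniformly distributed, two points at distance $a$ lie in different level-$j$ cubes with probability at most $(N+N')2^ja$. On $\mathcal E$ the tracking errors are summable. By Borel–Cantelli and Fubini, there is a deterministic $o$ for which the closed loop follows $\zeta$ almost surely on $\mathcal E$. Fix this $o$.

For each of the countably many pairs $(s,\pi)$, put
$$\Phi_n^{s,\pi}(y)=\sum_D\omega(D,v)\,\frac{\mathbf 1_{Z(D,v)}(y)}{\operatorname{Leb}Z(D,v)+e^{-n^2}},$$
where $D$ ranges over descriptions of $[s,n)$. This is a Borel function of $(y,W,q'_{<n})$, and its integral is at most one by (7). Thus Lemma 4(c) holds almost surely for all pairs $(s,\pi)$ at once.

Lemmas 5 and 6 hold on a set of two-sided orbits of full $\mu$-measure. By inner regularity, the set of their forward halves contains a Borel set $\mathcal R$ of full measure. By AMS,
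$$\mathbb P(\theta^t\zeta\in\mathcal R\text{ for some }t)\ge\lim_n\frac1n\sum_{t<n}\mathbb P(\theta^t\zeta\in\mathcal R)=1.$$
Cells and weights depend only on the data in their window. We may therefore apply the two lemmas after such a shift.

Consider a typical outcome in $\mathcal E$ with $h(m_\zeta)<\infty$, and an admissible $\varepsilon$. In Lemma 5 we have $\log\kappa=o(n)$. Lemmas 6 and 5(a) thus give a pair $(s,\pi)$ with
$$\log\Phi_n^{s,\pi}(x_s)\ge n\big(\Lambda(m_\zeta)-h(m_\zeta)-(3N+1)\varepsilon\big)-o(n).$$
Apply Lemma 4(c) and let $\varepsilon\to0$. This gives
$$\liminf_n i_n^+/n\ge\Gamma(m_\zeta)\quad\text{almost surely on }\mathcal E.$$
The same inequality is trivial when $h(m_\zeta)=\infty$. Lemma 4(a) and (b) now give Theorem 1. ∎

## 6. Proof of Theorem 2

The controller can cancel $w_t$, so it chooses $v_t$ freely. It will apply a shared sample of $\bar v$, plus one correction per block of time. The encoder selects each correction from a shared random list.

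Write $\Lambda,h,\Gamma$ for the values at $m$. Choose $\eta>0$ and $C'$ with $(1+\eta)\Gamma<C'<C$. Then choose an admissible $\varepsilon$ with
$$\eta\Gamma+19N\varepsilon(1+\eta)<\frac{\eta C'}{1+\eta}.\tag{8}$$
The moment assumption gives $\log^+|\zeta_t|=o(t)$ almost surely.

### Step 1. Exponentially fine cubes

A *fine cube at time* $t$ is a state cube of level $\lceil\varepsilon t\rceil$. For a uniformly random origin, $\bar x_t$ is within $e^{-\varepsilon t}$ of the boundary of its fine cube with probability at most $4N(2/e)^{\varepsilon t}$. It lies on that boundary with probability zero.

By Borel–Cantelli and Fubini, we can fix the origin so that, $m$-almost surely, there is $c=c(\zeta)>0$ with
$$B(\bar x_t,ce^{-\varepsilon t})\subset\text{the fine cube of }\bar x_t\quad\text{for all }t\ge0.\tag{9}$$

Let $P_n(\zeta)$ be the conditional $m$-probability, given $\bar v$, of the observed sequence of fine cubes on $[0,n)$.

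**Lemma 7.** We have $h<\infty$, and almost surely
$$h\le\liminf_n\frac{-\log P_n}{n}\le\limsup_n\frac{-\log P_n}{n}\le h+11N\varepsilon.$$

*Proof.* For $t\ge j/\varepsilon$, the fine cube determines the $\mathcal P_j$-atom. So (S2) gives the lower bound $h_j$ for every $j$, and hence the lower bound $h$.

For the upper bounds we use the following principle. For each $n$, take countably many events $A$ with weights $\omega_A(\bar v)$ whose sum is at most one. Apply (4) to $\sum_A\omega_A\mathbf 1_A/m(A\mid\bar v)$. Almost surely, for all large $n$,
$$m(A\mid\bar v)\ge\omega_A/n^2\quad\text{whenever }\zeta\in A.\tag{10}$$

We first show that $h<\infty$. Let $b$ be as in the proof of Lemma 6. Give equal weights to the events $\{\bar x_0\in X\}$, where $X$ ranges over the cubes of level $(b+1)n$ meeting $B(0,n)$. For large $n$, every orbit with input $\bar v$ that starts in the cube of $\bar x_0$ stays within $\sqrt N\,2^{-n}$ of $\bar x$ on $[0,n)$. By (9), and since $\varepsilon<\log 2$, it has the same fine cubes. Then (10) and the lower bound give $h\le N(b+1)\log2$.

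Next, for each parameter $\pi$, take the events
$$\{\bar x_0\in Z(D,\bar v)\cap X,\ \ \bar x_{n-1}\in X'\}.$$
Here $D$ is a description of $[0,n)$. The cubes $X,X'$ are dyadic, have side in $(\frac12e^{-4\varepsilon n},e^{-4\varepsilon n}]$, and meet $B(0,e^{\varepsilon n})$. There are $O(e^{10N\varepsilon n})$ pairs $(X,X')$. Give each event the weight $\omega(D,\bar v)$ divided by the number of pairs.

Use the parameter and description from Lemma 6, with $s=0$. For large $n$, one of the corresponding events contains $\zeta$. By Lemma 5(b), every orbit with input $\bar v$ in that event stays within $e^{-2\varepsilon n+o(n)}$ of $\bar x$ on $[0,n)$. By (9), it has the same fine cubes. So (10) gives
$$-\log P_n\le n(h+\varepsilon+10N\varepsilon)+o(n).\qquad∎$$

### Step 2. An ideal sequence of target points

Put $n_0=0$, $n_1=1$ and $n_{k+1}=\lceil(1+\eta)n_k\rceil$ for $k\ge1$. Block $k$ is the interval $[n_k,n_{k+1})$, of length $L_k$.

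Let $Y_k$ be the set of states at time $n_k$ whose orbits under $\bar v$ have the same fine cubes as $\bar x$ throughout block $k$. This set is bounded, and it has positive volume by (9). For large $k$, Lemma 5(c) with $\rho=e^{-2\varepsilon n_{k+1}}$ gives
$$\log\operatorname{Leb}Y_k\ge-L_k\Lambda-6N\varepsilon n_{k+1}-o(n_k).\tag{11}$$

Draw $\zeta$ from $m$. Given $\zeta$, draw points $z_k$ independently and uniformly from the sets $Y_k$. Call this the *ideal process*. Let $g_k$ be the conditional density of $z_k$ given $(\bar v,z_{<k})$.

Given $\bar v$, the points $z_{<k}$ determine the fine cubes on $[0,n_k)$ and carry no other information about $\zeta$. Different sequences of fine cubes on block $k$ give disjoint sets $Y_k$. Consequently
$$g_k(z_k)=\frac{P_{n_{k+1}}}{P_{n_k}\operatorname{Leb}Y_k}.$$
By Lemma 7 and (11),
$$\log g_k(z_k)\le L_k(\Lambda-h)+17N\varepsilon n_{k+1}+o(n_k).$$

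Define
$$G_k=e^{L_k\Gamma+18N\varepsilon n_{k+1}},\qquad R_k=e^{\varepsilon n_k},\qquad A_k=\{z:\ |z|\le R_k,\ g_k(z)\le G_k\}.$$
Both $|\bar x_t|$ and $K_t$ grow subexponentially. So almost surely, for all large $k$,
$$z_k\in A_k,\ \text{ and the }\bar v\text{-orbit of }z_k\text{ has norm at most }R_{k+1}\text{ at time }n_{k+1}.\tag{12}$$

### Step 3. The policy

Put $M_k=\lceil e^{C'L_{k-1}}\rceil$. Since $C'<C$, for large $k$ there are channel codes of length $L_{k-1}$ with $M_k$ messages whose maximal error probability is exponentially small in $L_{k-1}$ [14, Chapter 5].

The encoder and controller share a sample $\bar v$ from the input marginal of $m$. They also share independent vectors $\xi_{k,i}$, $i\ge1$, uniform on $B(0,2R_k)$. Let $V_k$ be the volume of that ball.

Fix a large $k_0$. The *nominal input* is $-F(0)$ before time $n_{k_0}$, and $\bar v_t$ from then on. The encoder privately samples $z_0,\dots,z_{k_0-1}$ from the successive densities $g_k$.

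For $k\ge k_0$, stage $k$ begins at time $n_{k-1}$. From $x_{n_{k-1}}$, the encoder computes the state $a_k$ that the nominal inputs would produce at time $n_k$. It then draws a point $z$ from $g_k$ and proceeds as follows.

1. If $|a_k|>R_k$ or $z\notin A_k$, it sets $z_k=z$ and $J_k=1$.
2. Otherwise it discards $z$. For $i=1,2,\dots$, it accepts $i$ with probability $(g_k\mathbf 1_{A_k})(a_k+\xi_{k,i})/G_k$. It lets $J_k$ be the first accepted index and sets $z_k=a_k+\xi_{k,J_k}$.

During block $k-1$ the encoder transmits $\min(J_k,M_k)$. The controller decodes an index $\hat J_k$ and adds $\xi_{k,\hat J_k}$ to the nominal input at time $n_k-1$. Thus
$$x_{n_k}=a_k+\xi_{k,\hat J_k}.$$

### Step 4. Analysis

Condition on everything that precedes stage $k$, and put $p=\int_{A_k}g_k$. If $|a_k|>R_k$ or $p=0$, then $z_k$ has density $g_k$ and $J_k=1$.

Otherwise $A_k\subset B(a_k,2R_k)$, and case 2 occurs with probability $p$. Each trial then succeeds with probability $p/(G_kV_k)$, and the accepted point has density $g_k\mathbf 1_{A_k}/p$. So $z_k$ again has density $g_k$. Markov's inequality gives
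$$\mathbb P(J_k>M_k)\le G_kV_k/M_k.$$
These bounds are summable by (8), because
$$L_k/n_k\to\eta,\qquad n_{k+1}/n_k\to1+\eta,\qquad L_{k-1}/n_k\to\eta/(1+\eta).$$

It follows that $(\bar v,(z_k))$ has exactly the ideal law, for every $k_0$ and every initial law. Adjoin $\bar x$ using its conditional law given $(\bar v,(z_k))$ in the ideal process. Then $\zeta=(\bar x,\bar v)$ has law $m$, and $z_k\in Y_k$ for all $k$.

Call stage $k\ge k_0$ *faulty* if (12) fails, or $J_k>M_k$, or the message is decoded wrongly. The first kind of fault occurs only finitely often in the ideal process. The other two kinds have summable probability bounds that do not depend on $k_0$. Hence there are almost surely finitely many faulty stages, and the probability that there is any tends to zero as $k_0\to\infty$.

Suppose that stage $k$ is not faulty and that $|a_k|\le R_k$. Then case 2 occurred and $x_{n_k}=z_k$. Therefore
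$$|x_t-\bar x_t|\le\sqrt N\,2^{-\varepsilon t}\ \text{ on block }k,\qquad\text{and}\qquad|a_{k+1}|\le R_{k+1}.$$
If no later stage is faulty, these bounds persist by induction. For large $t$ we then also have
$$|v_t-\bar v_t|\le|x_{t+1}-\bar x_{t+1}|+K_t|x_t-\bar x_t|,$$
so the closed loop tracks $\zeta$.

For (a), choose $k_0$ so that a fault has probability at most $\delta$. The point $a_{k_0}$ is a continuous function of $x_0$ that vanishes at $0$. Choose $r_*$ so that $|x_0|\le r_*$ implies $|a_{k_0}|\le1\le R_{k_0}$.

For (b), suppose $|F(x)|\le|x|+c_0$. Whatever faults occur,
$$|a_k|\le|x_0|+n_k\Big(c_0+|F(0)|+\max_{0\le t<n_k}|\bar v_t|+2R_{k-1}\Big)=o(R_k)$$
almost surely. So the induction starts at some stage after the last fault. ∎

## 7. Examples

**An area-preserving system.** In (3), let
$$F(a,b)=(\varphi(a)-b,\ a),$$
where $\varphi\in C^2$, $\varphi'\ge3$, and $\varphi',\varphi''$ are bounded. Here $\det DF=1$, so (1) says nothing. Neither coordinate evolves autonomously. Condition (H) always holds.

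We claim that $h(m)=0$ for every ergodic $m$. Take two copies of the orbit that are conditionally independent given $\bar v$. The difference $d_t$ of their first coordinates is stationary and satisfies $|d_{t+1}|+|d_{t-1}|\ge3|d_t|$. A nonzero sequence with this property tends to infinity in absolute value in one time direction, which stationarity excludes. So the copies coincide, and $\bar x$ is a function of $\bar v$.

Put $\varrho=(3+\sqrt5)/2$, so that $\varrho=3-\varrho^{-1}$. The derivative preserves the cone of tangent vectors $(p,p')$ with $0\le p'\le p/\varrho$. On that cone it multiplies $p$ by at least $\varphi'(a)-\varrho^{-1}$. Under (D), Theorem 1 shows that every policy making the state AMS requires
$$C\ge\int\log\big(\varphi'(a)-\varrho^{-1}\big)\,Q(da,db)\ge\log\frac{3+\sqrt5}{2}.$$

**The entropy term cannot be dropped.** Let $x_{t+1}=a\sin x_t+w_t$, with $a>0$ and i.i.d. standard Gaussian noise. This chain satisfies Doeblin's condition, so it is AMS with no communication at all. Its stationary law $Q$ is a mixture of unit-variance Gaussians. Hence $\int\log|\cos x|\,dQ\ge-c$ for a constant $c$ independent of $a$. So $\Lambda\ge\log a-c$ is arbitrarily large while $C=0$.

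**Between the extreme cases.** Let a smooth planar diffeomorphism $F$ have an affine two-branch horseshoe with expansion factor $\lambda>2$. Take $\bar v=0$, and let $m$ be the Bernoulli$(\frac12,\frac12)$ law on the horseshoe. Then $\Lambda=\log\lambda$ and $h=\log2$. In the setting of Theorem 2, the threshold for tracking $m$ is exactly $\log(\lambda/2)$. The threshold for tracking a fixed point of the same horseshoe is $\log\lambda$.
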